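\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}

\title{Recognizing $3$-chromatic intersecting uniform hypergraphs\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intersecting hypergraph without singleton edges has chromatic number $2$ or $3$. Erd\H{o}s and Lov\'asz began the study of the $k$-uniform ones with chromatic number $3$ in 1973. We show that these hypergraphs can be recognized in deterministic polynomial time, with an exponent that does not depend on~$k$. Without uniformity the problem is equivalent to monotone duality testing, which was recently shown to have no polynomial algorithm under the Exponential Time Hypothesis (ETH). We also determine how the difficulty grows as uniformity is relaxed. If the edge sizes differ by a factor of at most $\rho$, then inputs of size $N$ can be solved in time $N^{O(\log\rho/\log\log\rho)}$, and under ETH this exponent is optimal up to a constant factor. The algorithm combines a minimax argument about critical vertices with multiplicative weights.
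\end{abstract}

\section{Introduction}

A hypergraph has \emph{property B}, or is \emph{$2$-colorable}, if its vertices can be colored red and blue so that every edge receives both colors. It is \emph{$k$-uniform} if all its edges have $k$ vertices. Erd\H{o}s~\cite{E63} showed that a $k$-uniform hypergraph with fewer than $2^{k-1}$ edges always has property~B. One cannot hope for an efficient criterion which is both necessary and sufficient, since Lov\'asz~\cite{L73} proved that deciding property~B is NP-complete, even for $k=3$.

Much more structure appears when the hypergraph is \emph{intersecting}, meaning that no two edges are disjoint. For $k\ge2$, an intersecting $k$-uniform hypergraph is either $2$-colorable or $3$-chromatic. Erd\H{o}s and Lov\'asz~\cite{EL75} discovered that the second alternative is very restrictive: there can be at most $k^k$ edges, and some two of them must share $\Omega(k/\log k)$ vertices. Buci\'c, Glock and Sudakov~\cite{BGS} settled a conjecture from that paper by showing that the pairwise intersections of the edges have $\Omega(k^{1/2}/\log k)$ different sizes. These are all necessary conditions. The question we address is whether the structure is strong enough to tell the two alternatives apart efficiently.

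For hypergraphs which need not be uniform, this is a well-known question in another guise. By a construction going back to Seymour~\cite{S74}, deciding property~B for intersecting hypergraphs is equivalent to \emph{monotone duality testing}, where one must decide whether a given family consists of exactly the minimal transversals of another. See~\cite{EG95,GM18} for this equivalence and for many applications. Let $N$ denote the number of vertices plus the number of edges. For thirty years the best running time was the bound $N^{O(\log N/\log\log N)}$ of Fredman and Khachiyan~\cite{FK96}. Very recently, Kobayashi, Kurita and Wasa~\cite{KKW} proved that the Exponential Time Hypothesis (ETH) rules out time $N^{o(\sqrt{\log N/\log\log N})}$, and an algorithm with running time $N^{O(\sqrt{\log N/\log\log N})}$ followed~\cite{D26}.

This leaves the uniform hypergraphs of Erd\H{o}s and Lov\'asz. For fixed $k$ the problem is polynomial~\cite{EG95}, and Mary~\cite{M24} extended this to bounded VC-dimension. Gaur and Krishnamurti~\cite{GK08} gave an algorithm with running time $2^{k^2}N^{O(1)}$, which is polynomial for $k=O(\sqrt{\log N})$. However, the two bounds quoted above already give the answer unless the number of edges lies between $2^{k-1}$ and $k^k$. In this range, all the running times we know of are superpolynomial when $k$ grows. Our main result is that the uniform problem is nevertheless in~P.

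\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, given a $k$-uniform intersecting hypergraph, finds a proper $2$-coloring or reports that none exists. It runs in time $N^{O(1)}$, where the exponent is independent of~$k$.
\end{theorem}

Hence the hardness found in~\cite{KKW} depends on the presence of edges of very different sizes. We can say precisely how. Call a hypergraph \emph{$\rho$-balanced} if its largest edge is at most $\rho$ times as large as its smallest. Logarithms are to base $2$, and for $\rho\ge16$ we write
$$\kappa(\rho)=\frac{\log\rho}{\log\log\rho}.$$

\begin{theorem}\label{thm:balanced}
There are absolute constants $c_1,c_2>0$ for which the following hold.
\begin{enumerate}
\item[(i)] For every $\rho\ge16$, one can find a proper $2$-coloring of a $\rho$-balanced intersecting hypergraph, or decide that none exists, in time $O(N^{c_1\kappa(\rho)})$.
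\item[(ii)] Assume ETH. For every sufficiently large fixed $\rho$, no algorithm decides whether a $\rho$-balanced intersecting hypergraph is $2$-colorable in time $O(N^{c_2\kappa(\rho)})$.
\end{enumerate}
\end{theorem}

The algorithm works for pairs of families. We say that $\cA$ and $\cB$ are \emph{cross-intersecting} if each member of $\cA$ meets each member of $\cB$. A red--blue coloring of the ground set is \emph{good} if no member of $\cA$ is entirely red and no member of $\cB$ is entirely blue.

\begin{theorem}\label{thm:cross}
Let $m\ge2$ and $\rho\ge16$ be integers. Let $\cA,\cB$ be cross-intersecting families on $n$ vertices, each with at most $m$ members, and suppose that every member has size at most $\rho\log m$. Then in time $n^{O(1)}m^{O(\kappa(\rho))}$ one can compute a list of colorings which contains a good coloring whenever one exists.
\end{theorem}

Two cross-intersecting antichains are dual exactly when they have no good coloring. Taking $m=\max\{N,2^k\}$, we see that duality of families whose members have size at most $k$ can be tested in time $2^{O(k)}N^{O(1)}$. In particular, duality of monotone DNFs of logarithmic width is in~P. Taking $m=N$ instead, we obtain a smaller order of exponent than the general bound of~\cite{D26} whenever $\log k=o(\sqrt{\log N\log\log N})$.

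Several ingredients of the proof are familiar. Branching according to vertex frequencies comes from~\cite{FK96}, critical vertices are a standard tool in duality testing (see~\cite{GM18}), and our weight updates and potential function follow the multiplicative weights method, as in Littlestone's Winnow algorithm~\cite{Lit88}. Theorem~\ref{thm:balanced}(ii) is a counterpart for bounded $\rho$ of the result of~\cite{KKW}, where a subexponential reduction to duality testing first appeared.

\section{Coloring cross-intersecting families}

This section contains the proof of Theorem~\ref{thm:cross}. At its end we deduce Theorems~\ref{thm:main} and~\ref{thm:balanced}(i).

\subsection{Preliminaries}

Fix a good coloring for cross-intersecting families $\cA,\cB$. A red vertex $u$ is \emph{critical} if it is the only red vertex of some $B_u\in\cB$. A blue vertex $w$ is \emph{critical} if it is the only blue vertex of some $A_w\in\cA$. Equivalently, a vertex is critical if changing its color gives a coloring which is not good. The cross-intersecting assumption enters only through the next observation.

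\begin{prop}\label{prop:critical}
If $u$ is a critical red vertex and $w$ is a critical blue vertex, then $u\in A_w$ or $w\in B_u$.
\end{prop}

\begin{proof}
Take a vertex of $A_w\cap B_u$. If it is red then it is $u$, and if it is blue then it is~$w$.
\end{proof}

Families may contain repeated or empty sets. For a probability distribution $\mu$ on a family, $\mu(v)$ denotes the probability that a random member contains the vertex~$v$. The following is von Neumann's minimax theorem, applied to an incidence matrix.

\begin{prop}\label{prop:minimax}
Let $\cF$ be a nonempty finite family, $U$ a finite set and $\theta$ a real number. Either there is a distribution $\mu$ on $\cF$ with $\mu(u)\ge\theta$ for all $u\in U$, or there is a distribution $\alpha$ on $U$ with $\alpha(F\cap U)<\theta$ for all $F\in\cF$.
\end{prop}

We will color the vertices one at a time. Let $X$ be an ordered set. A \emph{partial coloring} is a coloring of an initial segment of $X$, which may be empty or all of $X$. A \emph{predictor} is a rule which, given the colors of the vertices preceding $v$, suggests a color for $v$ and also assigns to red and blue two probabilities with sum~$1$. A vertex whose color differs from the suggested one is a \emph{deviation}. For a partial coloring $c$, let $P(c)$ be the product of the probabilities assigned to the colors which $c$ actually uses.

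The numbers $P(c)$ sum to $1$ over the colorings of any fixed initial segment. So for every $M\ge1$, at most $M$ colorings of this segment satisfy $P(c)\ge1/M$. Since extending $c$ never increases $P(c)$, all such partial colorings can be listed by a depth-first search which evaluates the predictor at most $(|X|+1)M$ times.

Our predictors keep nonnegative weights $\omega(F)$ on the members of a family $\cF$, all initially equal to~$1$. The \emph{frequency} of a vertex is the proportion of the total weight carried by the members containing it, or $0$ if the total weight is zero. To \emph{delete} a member is to set its weight to zero. Given a distribution $\mu$ supported on members of positive weight, we put
\begin{equation}\label{eq:potential}
\Phi(\cF,\mu)=\frac{\sum_{F\in\cF}\omega(F)}{\prod_{F\in\operatorname{supp}\mu}\omega(F)^{\mu(\{F\})}}.
\end{equation}
Initially $\Phi(\cF,\mu)=|\cF|$. The denominator is a weighted geometric mean of some of the weights, so $\Phi(\cF,\mu)\ge1$ at all times. The distribution $\mu$ is used only in the analysis, and the predictor does not need to know it.

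\subsection{Proof ideas}

To show how Proposition~\ref{prop:critical} is used, we first describe a list of $(n+1)^{4k}$ colorings for families whose members have size at most~$k$. Suppose that a good coloring exists. We say that we \emph{follow} a sequence of suggestions if we give each vertex its suggested color whenever the result still extends to a good coloring, and the other color otherwise. This ends with a good coloring, and every deviation is critical in it. Indeed, changing the color of a deviation produces an extension of a partial coloring which has no good extension.

Now suggest red until $2k$ deviations have occurred, and suggest blue from then on. Let $W$ and $U$ be the sets of blue and red deviations. By Proposition~\ref{prop:critical},
$$|U||W|\le\sum_{w\in W}|A_w|+\sum_{u\in U}|B_u|\le k(|U|+|W|).$$
If $U$ is nonempty then $|W|=2k$, which gives $|U|\le2k$. So there are at most $4k$ deviations, and their positions determine the coloring. Of course, we cannot follow suggestions efficiently, but we can try all possible positions.

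For Theorem~\ref{thm:main} we can afford only $O(\log m)$ bits to describe the deviations, rather than $k\log n$. These bits will come from the potential~\eqref{eq:potential}. If a deviation has low frequency but lies in a random member with substantial probability, then shifting weight towards the members containing it decreases $\Phi$ by enough to pay for describing it. So we want a single distribution on $\cA$ which covers every red deviation with probability at least $\eps$, and one on $\cB$ which does the same for the blue deviations.

To get them, we again begin by collecting deviations of one color. As long as some distribution on the members of $\cA$ without blue vertices covers each red deviation with probability $1-\eps$, the coloring has a short description. When this first fails, the minimax theorem provides a random red deviation $u$ which each such member misses with probability more than~$\eps$. By Proposition~\ref{prop:critical}, the random set $B_u$ then covers \emph{every future} blue deviation with probability more than~$\eps$. After repeating this step with the colors exchanged, we have both distributions, and the rest of the coloring has a short description as well.

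\subsection{Proof of Theorem~\ref{thm:cross}}

Set
$$K=\max\{30,\lceil(\log\rho)^{1/4}\rceil\},\qquad \eps=1/K,$$
and let $C\ge4$ be the least integer with $(K/12)^C\ge2\rho$. Then
\begin{equation}\label{eq:parameters}
C=O(\kappa(\rho))\quad\text{and}\quad K^3=O(\kappa(\rho)).
\end{equation}

We use two predictors. The \emph{one-sided predictor} for a family $\cF$ on $X$ acts as follows at a vertex $v$ of current frequency~$f$.
\begin{itemize}
\item If $f\le1-12\eps$, we call $v$ \emph{light}. The predictor suggests blue and gives red probability~$f$. If $v$ is colored red and $f>0$, the weights of the members not containing $v$ are multiplied by the power of two $\varphi$ with $f/4<\varphi\le f/2$.
\item If $f>1-12\eps$, we call $v$ \emph{heavy}. The predictor suggests red and gives blue probability $1/(2\rho)$. If $v$ is colored red, the weights of the members containing $v$ are multiplied by $1-1/\rho$.
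\item In both cases, if $v$ is colored blue, the members containing $v$ are deleted.
\end{itemize}
Call a partial coloring \emph{covered} if there is a distribution $\mu$, supported on the members of $\cF$ with no blue vertex, such that $\mu(u)\ge1-\eps$ for every red deviation~$u$.

\begin{lemma}\label{lem:one}
Suppose that $\cF$ has at most $m$ members, each of size at most $\rho\log m$. Then every covered partial coloring $c$ satisfies $P(c)\ge m^{-3C}$.
\end{lemma}

\begin{proof}
Fix a distribution $\mu$ showing that $c$ is covered, and track $\Phi=\Phi(\cF,\mu)$ as the vertices are colored according to~$c$. Members in the support of $\mu$ are never deleted, so their weights stay positive. Consider a vertex $v$ of frequency $f$, and let $p$ be the probability assigned to its actual color. We claim that this step multiplies $\Phi$ by at most
\begin{equation}\label{eq:step}
p^{1/C}(1-1/\rho)^{-\mu(v)}.
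\end{equation}

Suppose that $v$ is blue. Then $\mu(v)=0$, so the denominator of $\Phi$ is unchanged, and the numerator is multiplied by $1-f$. If $v$ is light, then $1-f=p\le p^{1/C}$. If $v$ is heavy, then $1-f<12\eps\le(2\rho)^{-1/C}=p^{1/C}$.

Suppose that $v$ is red and heavy. As $f>1/2$, the numerator is multiplied by $1-f/\rho\le1-1/(2\rho)=p$. The denominator is multiplied by $(1-1/\rho)^{\mu(v)}$, which gives~\eqref{eq:step}.

Finally, suppose that $v$ is red and light. It is then a deviation, so $\mu(v)\ge1-\eps$, and in particular $p=f>0$. The numerator is multiplied by
$$f+(1-f)\varphi\le f\Bigl(1+\frac{1-f}{2}\Bigr)\le f^{1/2},$$
where we used $1+y/2\le(1-y)^{-1/2}$ for $0\le y<1$. The denominator is multiplied by $\varphi^{1-\mu(v)}\ge(f/4)^{\eps}$. Since $f\le e^{-12\eps}$, we have $4^{-\eps}\ge e^{-3\eps/2}\ge f^{1/8}$. Also $f^\eps\ge f^{1/8}$, and so $(f/4)^\eps\ge f^{1/4}$. Thus $\Phi$ is multiplied by at most $f^{1/4}\le p^{1/C}$, and \eqref{eq:step} holds in every case.

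The sum $\sum_v\mu(v)$ is the expected size of a random member, so it is at most $\rho\log m$. Multiplying~\eqref{eq:step} over all steps and using $(1-1/\rho)^{-\rho}\le4$, we find that the final value of $\Phi$ satisfies
\[
1\le\Phi\le m\cdot P(c)^{1/C}\cdot4^{\log m}=m^3P(c)^{1/C}.\qedhere
\]
\end{proof}

The \emph{two-sided predictor} for families $\cA',\cB'$ on $X$ keeps weights on both. Let $f$ and $g$ be the current frequencies of the next vertex $v$ in $\cA'$ and $\cB'$ respectively. If $f\ge g$, the predictor suggests red, gives blue probability $g$, and updates as follows.
\begin{itemize}
\item If $v$ is colored red, the members of $\cB'$ containing $v$ are deleted.
\item If $v$ is colored blue, the members of $\cA'$ containing $v$ are deleted. If moreover $0<g\le\eps^2$, the weights of the members of $\cB'$ containing $v$ are multiplied by the power of two $\psi$ with $g^{-1/2}/2<\psi\le g^{-1/2}$.
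\end{itemize}
If $f<g$, it does the same with the roles of the two colors and of the two families exchanged.

\begin{lemma}\label{lem:two}
Suppose that $\cA'$ and $\cB'$ have at most $m$ members each, and let $c$ be a coloring of $X$. Suppose that there are distributions $\mu$ on the entirely red members of $\cA'$ and $\nu$ on the entirely blue members of $\cB'$, such that $\mu(u)\ge\eps$ for every red deviation $u$ and $\nu(w)\ge\eps$ for every blue deviation~$w$. Then $P(c)\ge m^{-2K^3}$.
\end{lemma}

\begin{proof}
Members in the supports of $\mu$ and $\nu$ are never deleted. The product $\Psi=\Phi(\cA',\mu)\Phi(\cB',\nu)$ is initially at most $m^2$ and is always at least~$1$. So it suffices to show that each step multiplies $\Psi$ by at most $p^{\eps^3}$, where $p$ is the probability assigned to the actual color of the current vertex~$v$. By symmetry we may assume $f\ge g$.

If $v$ is red, then $\nu(v)=0$ and $\Psi$ is multiplied by $1-g=p$.

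If $v$ is blue, then it is a deviation. Hence $\nu(v)\ge\eps$ and $p=g>0$. Since $\mu(v)=0$, the potential $\Phi(\cA',\mu)$ is multiplied by $1-f\le1-g$. When $g>\eps^2$ there is no other change, and we are done because $g>\eps^2\ge e^{-1/\eps}$ gives
$$1-g\le e^{-\eps^2}\le g^{\eps^3}.$$
When $g\le\eps^2$, the numerator of $\Phi(\cB',\nu)$ is multiplied by at most $1+g\psi\le1+\sqrt g\le e^{\eps}$. Its denominator is multiplied by $\psi^{\nu(v)}\ge\psi^{\eps}\ge(2\sqrt g)^{-\eps}$. As $g^{-1/4}\ge\sqrt{30}>2e$, it follows that $\Psi$ is multiplied by at most
\[
(2e\sqrt g)^{\eps}\le g^{\eps/4}\le g^{\eps^3}.\qedhere
\]
\end{proof}

We can now define the list. Identify the ground set with $\{1,\dots,n\}$. When a predictor is run on a final segment $X$, it starts with fresh weights and uses the traces on $X$ of the members of the relevant families, counted with multiplicity. Call a partial coloring \emph{likely} for a one-sided predictor if $P(c)\ge m^{-3C}$, and for the two-sided predictor if $P(c)\ge m^{-2K^3}$. The list consists of all colorings made of three consecutive, possibly empty, pieces of the following kinds.
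\begin{enumerate}
\item The first piece is likely for the one-sided predictor of $\cA$, or is such a partial coloring followed by one vertex of either color.
\item The second piece is of the same kind for the one-sided predictor of $\cB$ on the remaining vertices, with red and blue exchanged.
\item The third piece colors all vertices which are still left. It is either constant or likely for the two-sided predictor of $\cA,\cB$ on these vertices.
\end{enumerate}
The list has at most $\bigl(3(n+1)m^{3C}\bigr)^2\bigl(m^{2K^3}+2\bigr)$ entries, and three nested depth-first searches produce it. The predictors are evaluated only at likely partial colorings. Along such a coloring every one-step probability is at least $m^{-O(\kappa(\rho))}$, by~\eqref{eq:parameters}. Hence each weight is a product of at most $n$ factors, each equal to $0$, to $1-1/\rho$, or to $2^j$ with $|j|=O(\kappa(\rho)\log m)$. So the whole computation can be done in exact rational arithmetic in time $n^{O(1)}m^{O(\kappa(\rho))}$. It remains to prove the following.

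\begin{claim*}
If a good coloring exists, then the list contains one.
\end{claim*}

\begin{proof}
If one of the families is empty, a constant coloring is good. So assume that both are nonempty. We build a good coloring in three stages, by following the suggestions of the three predictors in turn. Recall that this means using the suggested color whenever the result extends to a good coloring, and the other color otherwise.

First follow the one-sided predictor of $\cA$. The empty coloring is covered. If all the partial colorings we obtain are covered, then the final one is good and is in the list by Lemma~\ref{lem:one}. Otherwise stop at the first $s$ for which the coloring of $V_1=\{1,\dots,s\}$ is not covered. By Lemma~\ref{lem:one}, applied to the first $s-1$ vertices, this coloring is an allowed first piece. Let $U$ be its set of red deviations, and let $\cA_1$ consist of the members of $\cA$ with no blue vertex in~$V_1$.

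If $\cA_1$ is empty, color all remaining vertices red. Then no member of $\cA$ is red. No member of $\cB$ is blue either, since the coloring of $V_1$ has a good extension. So we have found a good coloring in the list. We may therefore assume that $\cA_1$ is nonempty. By Proposition~\ref{prop:minimax}, there is a distribution $\alpha$ on $U$ such that
\begin{equation}\label{eq:alpha}
\alpha(U\setminus A)>\eps\quad\text{for every }A\in\cA_1.
\end{equation}

Next follow the one-sided predictor of $\cB$ on $\{s+1,\dots,n\}$, with the colors exchanged. By the same argument, we either find a good coloring in the list or stop with an allowed second piece on some set $V_2=\{s+1,\dots,t\}$. In the latter case, let $W$ be the set of blue deviations in $V_2$, and let $\cB_2$ consist of the members of $\cB$ with no red vertex in~$V_2$. If $\cB_2$ is empty, we finish by coloring the remaining vertices blue. Otherwise there is a distribution $\beta$ on $W$ such that
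\begin{equation}\label{eq:beta}
\beta(W\setminus B)>\eps\quad\text{for every }B\in\cB_2.
\end{equation}

Finally, follow the two-sided predictor on $V_3=\{t+1,\dots,n\}$. This gives a good coloring in which every deviation, from any of the three stages, is critical. Fix a set $B_u$ for each red deviation $u$ and a set $A_w$ for each blue deviation $w$, as in the definition of critical vertices. Let $\mu$ be the distribution of $A_w\cap V_3$ when $w$ is drawn from $\beta$, and let $\nu$ be the distribution of $B_u\cap V_3$ when $u$ is drawn from~$\alpha$. Since $U$ and $W$ are disjoint from $V_3$, the first of these random sets is always entirely red, and the second is always entirely blue.

Let $w'\in V_3$ be a blue deviation. The only blue vertex of $A_{w'}$ lies outside $V_1$, so $A_{w'}\in\cA_1$. By Proposition~\ref{prop:critical}, we have $w'\in B_u$ for every $u\in U\setminus A_{w'}$. Thus \eqref{eq:alpha} gives $\nu(w')>\eps$. Similarly, if $u'\in V_3$ is a red deviation, then $B_{u'}\in\cB_2$ and $u'\in A_w$ for every $w\in W\setminus B_{u'}$, so \eqref{eq:beta} gives $\mu(u')>\eps$. By Lemma~\ref{lem:two}, the coloring of $V_3$ is an allowed third piece. Hence our good coloring is in the list.
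\end{proof}

This completes the proof of Theorem~\ref{thm:cross}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:balanced}(i)]
Let $H$ be a $\rho$-balanced intersecting hypergraph with $m$ edges, where we may assume $m\ge2$. If every edge has more than $1+\log m$ vertices, then a uniformly random coloring has fewer than one monochromatic edge in expectation. The method of conditional expectations~\cite{ES73} then finds a proper coloring in polynomial time. Otherwise every edge has size at most $\rho(1+\log m)\le2\rho\log m$. Apply Theorem~\ref{thm:cross} to $\cA=\cB=E(H)$, with $\lceil2\rho\rceil$ in place of $\rho$, and test each coloring in the list. The good colorings are exactly the proper ones, so this proves Theorem~\ref{thm:balanced}(i). Theorem~\ref{thm:main} follows by taking $\rho=16$.
\end{proof}

\section{Optimality of the exponent}

We now prove Theorem~\ref{thm:balanced}(ii). Call a CNF formula \emph{sparse} if every clause has between one and three literals and every variable occurs in between one and three clauses. We use the following standard consequence of ETH, obtained from the sparsification lemma~\cite{IPZ} and Tovey's reduction~\cite{T84}: there is $\gamma>0$ such that satisfiability of sparse formulas with $n$ variables cannot be decided in time $O(2^{\gamma n})$.

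\begin{lemma}\label{lem:reduction}
Fix an integer $\ell\ge12$, and let $n$ be sufficiently large in terms of~$\ell$. From a sparse formula with $n$ variables one can construct a $(2^\ell+1)$-balanced intersecting hypergraph which is $2$-colorable if and only if the formula is satisfiable. The construction takes time $2^{O(n\log\ell/\ell)}$, where the implicit constant is absolute.
\end{lemma}

\begin{proof}
Choose a prime $q$ with $\ell^2\le q\le2\ell^2$. There are at most $3n$ clauses. Divide them into groups indexed by $j\in\FF_q$, each with at most $\lceil3n/q\rceil$ clauses. The \emph{type} of a variable is the set of groups in which it occurs, so there are at most $q^3$ types. Split the variables of each type into blocks of size $\ell$, completing the last block with dummy variables. Number the blocks $1,\dots,t$, and let $S_j$ be the set of blocks whose type contains~$j$. Every block belongs to some $S_j$. Put $a=\lceil10n/(q\ell)\rceil$ and $r=2+\ell a$. For large $n$ we have $a\ge2$ and
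$$|S_j|\le\frac{3\lceil3n/q\rceil}{\ell}+q^3\le a,\qquad \frac{10n}{q}\le r\le\frac{11n}{q}<\frac n\ell\le t\le\frac{2n}{\ell}.$$

Let $V=\{1,\dots,t\}\times\{0,1\}^\ell$, where the vertex $(i,\sigma)$ stands for the assignment $\sigma$ to block~$i$. We also regard $\sigma$ as the coefficient vector of a polynomial over $\FF_q$ of degree less than $\ell$, and write $\sigma(j)$ for its value at~$j$. A \emph{$j$-trap} is a set of the form
$$Z\cup\{(i,\sigma):i\notin S_j,\ \sigma(j)=y_i\}.$$
Here the $y_i\in\FF_q$ are arbitrary. The set $Z$ consists of at most one vertex from each block in $S_j$, and it must not be a complete assignment to these blocks which satisfies all clauses of group~$j$. Call a subset of $V$ \emph{free} if it is contained in no trap.

Observe that $T\subseteq V$ is contained in no $j$-trap if and only if it contains one of the following:
\begin{enumerate}
\item[(a)] two vertices from the same block $i\in S_j$;
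\item[(b)] two vertices $(i,\sigma),(i,\sigma')$ with $i\notin S_j$ and $\sigma(j)\ne\sigma'(j)$;
\item[(c)] a complete assignment to the blocks in $S_j$ which satisfies group~$j$.
\end{enumerate}
Each of these configurations has at most $a$ vertices.

Let $\cA$ consist of the free sets of size at most $r$, and let $\cB$ consist of the complements of the traps. These families are cross-intersecting. A coloring of $V$ is good exactly when its red set is free but has no free subset of size at most~$r$. We claim that such a coloring exists if and only if the formula is satisfiable.

By the observation, a set with at most one vertex in each block is free if and only if it is a complete satisfying assignment. So a satisfying assignment gives a free set of size $t>r$ with no proper free subset, and hence a good coloring. Conversely, suppose that the formula is unsatisfiable and $T$ is free. Then $T$ contains two vertices $(i,\sigma),(i,\sigma')$ from one block. This pair lies in no $j$-trap unless $\sigma(j)=\sigma'(j)$, which happens for fewer than $\ell$ values of~$j$. For each of those values, add to the pair a configuration (a), (b) or (c) contained in~$T$. The result is a free subset of $T$ of size at most $2+\ell a=r$. So there is no good coloring, and the claim follows.

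Now take two disjoint sets $X,Y$ of $2t-1$ new vertices each. Let $H$ have the edges
\begin{equation}\label{eq:gadget}
A\cup X',\qquad B\cup Y',\qquad X'\cup Y',
\end{equation}
where $A\in\cA$, $B\in\cB$, and $X',Y'$ range over the $t$-subsets of $X,Y$ respectively. Then $H$ is intersecting, and its edge sizes lie between $t$ and $t(2^\ell+1)$. The edges of the third kind are all properly colored exactly when $X$ and $Y$ have opposite majority colors. By symmetry we may take these to be red for $X$ and blue for~$Y$. Such a coloring is proper if and only if its restriction to $V$ is good. So $H$ is $2$-colorable if and only if the formula is satisfiable.

Finally, there are at most $q^{t+1}(2^\ell+1)^a=2^{O(n\log\ell/\ell)}$ traps. The number of subsets of $V$ of size at most $r$ is at most
$$(et2^\ell/r)^r\le(2\ell\cdot2^\ell)^r\le2^{22n/\ell},$$
and each of $X,Y$ has at most $4^t$ subsets. So $H$ can be written down by exhaustive search in the stated time.
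\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}(ii)]
Let $\ell=\lfloor\log(\rho-1)\rfloor$, so that $2^\ell+1\le\rho$ and $\kappa(\rho)=O(\ell/\log\ell)$. By Lemma~\ref{lem:reduction}, an algorithm with running time $O(N^{c_2\kappa(\rho)})$ would decide satisfiability of sparse formulas in time $2^{O(n\log\ell/\ell)}+2^{O(c_2n)}$ for large $n$, with absolute constants in the exponents. This is $O(2^{\gamma n})$ if $c_2$ is small enough and $\rho$ is large enough, contradicting ETH.
\end{proof}

\noindent\textbf{Remark.} For fixed $\ell$, the edges in Lemma~\ref{lem:reduction} have size $O(n)$. So the same argument shows that, under ETH, the running time $2^{O(k)}N^{O(1)}$ for edges of size at most $k$ cannot be improved to $2^{o(k)}N^{O(1)}$.

\section{Concluding remarks}

Both assumptions in Theorem~\ref{thm:main} are needed. Theorem~\ref{thm:balanced} measures the cost of relaxing uniformity. Relaxing the intersection property costs much more. Indeed, apply~\eqref{eq:gadget} with $t=3$ and with $\cA=\cB$ an arbitrary $3$-uniform hypergraph. The result is $6$-uniform, has no three pairwise disjoint edges, and is $2$-colorable exactly when $\cA$ is. So property~B is NP-complete for such hypergraphs.

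The exponent we obtain in Theorem~\ref{thm:main} is very large, and we have not tried to optimize it. It would be interesting to know whether nearly quadratic time is possible. Our results also do not improve the bound on the number of intersection sizes. Whether this number is always linear in $k$, as asked in~\cite{BGS}, is a question we were not able to settle.

\end{document}
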